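\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\begin{document}
\begin{center}
{\large Local Hamiltonian and symplectic structures\\ of homogeneous Monge-Amp\`ere equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

Nutku showed that the real homogeneous Monge-Amp\`ere equation, and the geodesic flow for the complex one, have infinitely many Hamiltonian structures in every dimension. We classify the local structures of the geodesic flow in complex dimension $m\ge2$. Coefficients are analytic, and no bound is placed on the order of the operators or on the number of derivatives in their coefficients. The local symplectic forms are far more numerous than the known ones. Besides a function of the velocity, the general one contains two arbitrary functions of arbitrarily many variables. The local Hamiltonian operators, by contrast, are rigid: Nutku's are the only ones. Both results rest on a determination of all local recursion operators. The restriction $m\ge2$ is sharp, since for $m=1$ we construct local Hamiltonian operators of arbitrarily high order. For the real equation we find all local symplectic forms in every dimension. They include extensions of both of Nutku's two-dimensional families.

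\section{Introduction}

In \cite{N} Nutku found a local and a nonlocal family of Hamiltonian operators for the real homogeneous Monge-Amp\`ere equation (RHMA) in two dimensions. He showed that a local family persists in arbitrary dimension, both for RHMA and for the geodesic flow attached to the complex homogeneous equation. These operators were found by construction, which leaves open how many others exist. The present paper settles this question for the local structures of the geodesic flow, and for the local symplectic forms of RHMA.

We begin by writing down the equations. In $n$ variables $x^0=t,x^1,\dots,x^{n-1}$, RHMA$_n$ is
\begin{equation}
\det (u_{\alpha\beta})_{\alpha,\beta\ge0}=0,\qquad \det (u_{ij})_{i,j\ge1}\neq0 .
\label{rhma}
\end{equation}
The geodesic flow \cite{Ma,Se,Do} for a K\"ahler potential $F(t,z,\bar z)$ in $m$ complex dimensions is
\begin{equation}
F_t=q,\qquad q_t=g^{j\bar k}q_jq_{\bar k},
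\label{flow}
\end{equation}
where $g^{j\bar k}$ is the inverse of $F_{j\bar k}$. Put $\Delta=\det F_{j\bar k}$, $\xi^j=g^{j\bar k}q_{\bar k}$ and $\bar\xi^k=g^{j\bar k}q_j$. The operators of \cite{N} for this flow are
\begin{equation}
J[C]=\begin{pmatrix}0&\dfrac{C}{\Delta}\\[3mm]
-\dfrac{C}{\Delta}\;\;&\dfrac{C}{\Delta}D_j\circ\xi^j+\bar\xi^kD_{\bar k}\circ\dfrac{C}{\Delta}\end{pmatrix},
\qquad C=C(q).
\label{JC}
\end{equation}
The Hamiltonian density is $\mu(q)\Delta$, with $C=q/\mu'$.

Our main result is that for $m\ge2$ {\em every local Hamiltonian operator of the flow (\ref{flow}) is of the form (\ref{JC})}. This is proved in section \ref{s-ham}. For symplectic forms the known list is far from complete. In section \ref{s-symp} we show that {\em the local symplectic forms are exactly those of eq.~(\ref{omega})}, which contains two new arbitrary functions. Both proofs start from the list of all local recursion operators, eq.~(\ref{R}). Section \ref{s-one} shows that the main result fails for $m=1$.

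For RHMA$_n$ two questions were left aside in \cite{N}: the existence of nonlocal operators, and the dependence of the arbitrary function on variables other than the velocity. Section \ref{s-real} answers both and gives all local symplectic forms, eq.~(\ref{thetareal}). This part is elementary once the Legendre transform is used.

The two-dimensional operators go back to Nutku and Sar{\i}o\u{g}lu \cite{NS} and were generalized by Mokhov \cite{Mo}. Multi-Hamiltonian structure for the complex equation with non-zero right hand side in two complex dimensions was obtained in \cite{NSKY}. Lempert \cite{Le} studied Lagrangians for (\ref{flow}) that depend on the distribution of $q$. We know of no earlier classification for (\ref{flow}). Even for one field in one space dimension, classifying Hamiltonian operators of arbitrary order is a difficult problem \cite{DKW}.

The geometry that we use is known. The characteristic fields of section \ref{s-char} span the Monge-Amp\`ere foliation \cite{BK,Se,Do}. Functions annihilated by one or both of them were used by Fairlie and Leznov \cite{FL} to solve the complex equation. A Hamilton-Jacobi form of the real equation is given by Rubinstein and Zelditch \cite{RZ}. The idea of building symmetries from characteristic integrals comes from the theory of equations of Liouville type \cite{ZS,KL}.

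\section{Characteristic form of the geodesic flow}
\label{s-char}

\subsection{Local structures}

We treat $z$ and $\bar z$ as independent variables, and a bar denotes the exchange of their roles. Fix a jet of $(F,q)$ at which $\Delta\ne0$ and $dq\neq0$. A {\em local function} is a holomorphic function of $z,\bar z,F,q$ and finitely many spatial derivatives, defined near this jet. Explicit dependence on $t$ is excluded. Local functions form a ring $\cA$.

A {\em local operator} is a differential operator in the total derivatives $D_j,D_{\bar k}$ with coefficients in $\cA$. Real analytic structures are covered by complexification. Integrals are taken modulo divergences. A local identity holds if and only if it holds on every {\em background}, that is, on every analytic pair $(F,q)$ whose jets lie in its domain.

Let ${\bf X}$ be the vector field of (\ref{flow}). A {\em Hamiltonian operator} of the flow is a skew local matrix operator $J$ that satisfies the Jacobi identities and is invariant under ${\bf X}$. Invariance is automatic when ${\bf X}=J\delta H$. A {\em symplectic form} is a closed invariant local 2-form, possibly degenerate. A {\em recursion operator} is an invariant local matrix operator acting on tangent vectors, so that it maps symmetries to symmetries. From \cite[\S5.4, \S7.1]{Ol} we use two standard facts: closed local forms are locally exact, and the Jacobi identities for a bracket are equivalent to a trilinear identity for its operator.

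Principal symbols multiply, so scalar local operators have no zero divisors. Likewise, a multilinear local form is zero if it vanishes after a non-zero scalar operator is applied to some of its arguments. To see this, integrate by parts to free one argument and compare principal symbols. We refer to both facts as {\em cancellation}.

\subsection{Characteristic variables}

For a function $f$ define
$$S_f=g^{j\bar k}f_jD_{\bar k},\qquad \bar S_f=g^{j\bar k}f_{\bar k}D_j,\qquad \ad_f=\{f,\cdot\}=S_f-\bar S_f .$$
The characteristic fields of the flow, and their difference, are
\begin{equation}
Z=D_t-\bar S_q,\qquad \bar Z=D_t-S_q,\qquad Y=Z-\bar Z=\ad_q .
\end{equation}
Since $dq\ne0$, the field $Y$ does not vanish.

As $\Delta\ne0$, we may use $z^j$ and $p_j=F_j$ as spatial coordinates. In them the bracket is canonical, $\{f,g\}=f_z\cdot g_p-f_p\cdot g_z$, and $\Delta\,dz\,d\bar z=dz\,dp$. Adjoints of scalar operators refer to this volume, for which every $\ad_f$ is skew. Define $h$ by
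\begin{equation}
q=h(z,p),\qquad\hbox{so that}\qquad h_{p_j}=\xi^j,\quad Y=\ad_h .
\end{equation}
We have $\bar Zz=\bar Zp=0$, so $\bar Z$ is the time derivative at fixed $(z,p)$. The second equation in (\ref{flow}) reads $\bar Zq=0$. It therefore says that $h$ does not depend on time, and it follows that $Z=\bar Z+Y$ commutes with $\bar Z$. In the same way $q=\bar h(\bar z,\bar p)$ with $\bar p_k=F_{\bar k}$. The bar interchanges $Z$ and $\bar Z$, and reverses the sign of the bracket and of $Y$.

A tangent vector $v$ has components $\psi=\delta F$ and $\chi=\delta q$. The variations of $h$ at fixed $(z,p)$ and of $\bar h$ at fixed $(\bar z,\bar p)$ are
\begin{equation}
\alpha=\chi-\bar S_q\psi,\qquad \beta=\chi-S_q\psi,\qquad \alpha-\beta=Y\psi .
\end{equation}
Either $(\psi,\alpha)$ or $(\psi,\beta)$ may serve as components of $v$. The linearized flow is
\begin{equation}
Z\psi=\alpha,\quad \bar Z\alpha=0,\qquad\hbox{equivalently}\qquad \bar Z\psi=\beta,\quad Z\beta=0 .
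\label{lin}
\end{equation}
The vector ${\bf X}$ has $\psi=q$ and $\alpha=\beta=0$. For any functions $a,b$ we define two special vectors,
\begin{equation}
v_a:\ \psi=a,\ \alpha=Ya,\ \beta=0;\qquad\quad \bar v_b:\ \psi=b,\ \alpha=0,\ \beta=-Yb .
\end{equation}
By (\ref{lin}), $v_a$ is a symmetry if $\bar Za=0$, and $\bar v_b$ is a symmetry if $Zb=0$.

On any background Darboux's theorem provides local coordinates $(s,w)$, with $w=(q,w^1,\dots,w^{2m-2})$, such that $Y=\partial_s$. The $w^i$ form $m-1$ canonical pairs and commute with $s$ and $q$. The hypothesis $m\ge2$ will enter only through the existence of one such pair.

\subsection{The known structures}

For a function $C(q)$ consider the 2-form
\begin{equation}
\omega[C](v_1,v_2)=\int C\,(\alpha_1\psi_2-\psi_1\beta_2)\,\Delta .
\label{omC}
\end{equation}
Integration by parts, using $D_j(\Delta g^{j\bar k})=D_{\bar k}(\Delta g^{j\bar k})=0$, shows that $\omega[\sigma']$ is the differential of $\int\sigma(q)\,\delta F\,\Delta$. So it is closed. Moreover
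$$\omega[\sigma'](\cdot,{\bf X})=\delta\!\int\mu(q)\Delta,\qquad \mu'=q\sigma',$$
so it is invariant.

Solving $\omega[1/C](\cdot,J\gamma)=\gamma$ for a covector $\gamma$ gives $J=J[C]$. Hence (\ref{JC}) is an invariant Hamiltonian operator where $C\ne0$, and everywhere by continuity. We shall also need the following consequences of (\ref{omC}):
\begin{equation}
\omega[1](v,v_a)=\int a\,\alpha\,\Delta,\qquad \omega[1](v,\bar v_b)=\int b\,\beta\,\Delta .
\label{pair}
\end{equation}

\section{Characteristic integrals}

Let $\cA_+$ consist of the local functions that depend only on $z,p$ and on $h$ and its derivatives with respect to $z,p$. Let $\cD_+$ be the ring of operators in $\partial_z,\partial_p$ with coefficients in $\cA_+$. Their barred counterparts are $\cA_-$ and $\cD_-$. The operator $Y$ lies in both $\cD_+$ and $\cD_-$, and $\bar Z$ commutes with $\cD_+$. We shall prove that
\begin{equation}
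\ker\bar Z=\cA_+,\qquad\ker Z=\cA_-,\qquad \cA_+\cap\cA_-=\{\hbox{functions of }q\}.
\label{ints}
\end{equation}

The proof uses the symmetries $\bar v_b$, where $b=b(\bar z,\bar p)$ is an arbitrary field-independent function. On any background such a $b$ has an arbitrary jet. We first observe that for a scalar local operator $B$
\begin{equation}
\bar Z(Bb)=0\ \hbox{ for all such }b\quad\Longrightarrow\quad B=0 .
\label{key}
\end{equation}
Indeed $\bar Zb=-Yb$, so the hypothesis says that $[\bar Z,B]=BY$. If $B\neq0$, the right side has higher order than the left.

Let $E_b$ be the evolutionary derivation of $\cA$ defined by $\bar v_b$, and put $V_b=E_b-S_b$. Direct substitution gives $V_bz=V_bp=V_bq=0$. The commutator of $V_b$ with $\partial_z$, $\partial_p$ or $\bar Z$ is a combination of the $D_j,D_{\bar k}$ that annihilates $z$ and $p$, so it is zero. Thus $V_b$ annihilates $\cA_+$ and commutes with $\bar Z$, and
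\begin{equation}
E_b(B)=[S_b,B]\qquad\hbox{for }B\in\cD_+ .
\label{var}
\end{equation}

Now let $\bar Zf=0$. Then $\bar Z(V_bf)=0$, and $V_bf$ is a local operator applied to $b$. By (\ref{key}), $V_bf=0$ for all $b$. For large $r$ we can regard $f$ as a function of $z,\bar z$, the derivatives of $F$ of order at most $r+1$, and those of $h$ of order at most $r$.

Consider the fibres on which $z$, $p$ and the derivatives of $h$ are constant. Their dimension equals that of the space of $(r+1)$-jets of $b$, and the fields $V_b$ are tangent to them. The map from the jet of $b$ to $V_b$ is injective. For if $V_b\bar z=0$ at a point then $S_b=0$ there, and the components $V_b(D^IF)=D^Ib$ recover the jet. Hence the $V_b$ span the fibres, and $f\in\cA_+$. This proves the first equality in (\ref{ints}), and the second is its barred form.

For the third, let $f\in\cA_+$ and $Yf=0$. Varying $h$ by $\eta$ gives $Y(f'[\eta])+\{\eta,f\}=0$, where $f'[\eta]$ is the linearization. The second term has order at most one in $\eta$, so $f'$ has order zero and $f=f(z,p,h)$. Then $Yf=h_z\cdot f_p-h_p\cdot f_z$, with $f$ differentiated at fixed $h$. This vanishes for arbitrary $h_z,h_p$ only if $f=f(h)$.

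Every $f\in\cA_+$ yields a conservation law,
\begin{equation}
D_t(f\Delta)=D_{\bar k}(\bar\xi^kf\Delta),
\label{cons}
\end{equation}
and so does every $f\in\cA_-$. The densities $\mu(q)\Delta$ are the members common to the two families.

\section{Recursion operators}
\label{s-rec}

{\em For $m\ge2$ the local recursion operators of the geodesic flow are exactly
\begin{equation}
Rv=C(q)\,v+v_{P_+\alpha}+\bar v_{P_-\beta},\qquad P_\pm\in\cD_\pm .
\label{R}
\end{equation}}
Here $Cv$ is the vector obtained by multiplying $\psi,\alpha,\beta$ by $C$. In any dimension (\ref{R}) preserves the solutions of (\ref{lin}), because $\bar Z(P_+\alpha)=Z(P_-\beta)=0$ and $Zq=\bar Zq=0$. We prove the converse.

Let $R$ be a recursion operator and let $b=b(\bar z,\bar p)$. Since $R\bar v_b$ is a symmetry, its $\alpha$-component is annihilated by $\bar Z$, and so vanishes by (\ref{key}). Its $\psi$-component, say $R_-b$, is then annihilated by $Z$ for all $b$. By (\ref{ints}) the coefficients of $R_-$, written in terms of $\partial_{\bar z},\partial_{\bar p}$, lie in $\cA_-$. Together with the barred argument this gives the operator identities
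\begin{equation}
Rv_a=v_{R_+a},\qquad R\bar v_b=\bar v_{R_-b},\qquad R_\pm\in\cD_\pm .
\end{equation}
In the components $(\psi,\alpha)$ we have $\bar v_b=(b,0)$ and $v_a-\bar v_a=(0,Ya)$. By cancellation, $R$ is therefore determined by $R_\pm$. Applying $R$ to $(0,Ya)$ also shows that
\begin{equation}
R_+-R_-=NY
\label{glue}
\end{equation}
for some local operator $N$.

Fix a background and a function $c$ on it with $Yc=0$. We may express $c$ as a function of either $(z,p)$ or $(\bar z,\bar p)$, and on this background $v_c=\bar v_c$. Let $\delta_c$ be the variation along this vector. Equation (\ref{var}) and its barred form give
$$\delta_cR_+=[S_c,R_+],\qquad \delta_cR_-=[\bar S_c,R_-],\qquad \delta_cY=[\bar S_c,Y].$$
Varying (\ref{glue}) and eliminating $R_-$, we obtain
$$[\ad_c,R_+]=\big(\delta_cN-[\bar S_c,N]\big)\,Y .$$
So for $c,f\in\ker Y$ we have $\{c,R_+f\}=R_+\{c,f\}$. The right side is skew in $c$ and $f$, and hence
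$$\{c,R_+f\}=\{R_+c,f\}.$$
Take $c=w^1$, which exists because $m\geq 2$. Then $\ad_c$ differentiates along the conjugate coordinate, while the right side has order at most one in $f$. It follows that $R_+$ acts on functions of $w$ as an operator of order zero, namely as multiplication by $R_+(1)$.

By (\ref{glue}), $R_+(1)=R_-(1)$, and by (\ref{ints}) this is a function $C(q)$. Thus $R_\pm-C$ annihilates $\ker Y$ on every background.

Choose one of the coordinates $z,p$ along which $Y$ has a non-zero component. Let $W_1,\dots,W_{2m-1}$ be the derivatives with respect to the others. Every element of $\cD_+$ has a unique expression
\begin{equation}
\sum f_{I,j}\,W^IY^j,\qquad f_{I,j}\in\cA_+ .
\label{normal}
\end{equation}
If it annihilates $\ker Y$ on every background, its terms with $j=0$ vanish, because the $W$-derivatives of a first integral of $Y$ can be prescribed at a point. Therefore $R_+=C+P_+Y$, and likewise $R_-=C-P_-Y$. These are the operators $R_\pm$ of (\ref{R}), which completes the proof.

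\section{Symplectic forms}
\label{s-symp}

{\em For $m\ge2$ the local symplectic forms of the geodesic flow are exactly
\begin{equation}
\omega=\delta\int\big(\sigma(q)\,\delta F+A_+\,\delta h+A_-\,\delta\bar h\big)\,\Delta,\qquad A_\pm\in\cA_\pm .
\label{omega}
\end{equation}}
Here $\delta h=\alpha$ and $\delta\bar h=\beta$. These forms are closed. The terms in $A_\pm$ are pulled back from forms in $h$ and $\bar h$, which ${\bf X}$ leaves fixed. Hence $\omega(\cdot,{\bf X})=\delta\int\mu(q)\Delta$ with $\mu'=q\sigma'$, and $\omega$ is invariant.

\subsection{Completeness of the list}

Let $\omega$ be any symplectic form. Since $\omega[1]$ has the local inverse $J[1]$, we can write $\omega=\omega[1](\cdot,R\,\cdot)$ with $R$ a recursion operator. From (\ref{R}) and (\ref{pair}),
\begin{equation}
\omega=\omega[C]+\Omega_++\Omega_-,\qquad
\Omega_+=\int\alpha_1P_+\alpha_2\,\Delta,\quad \Omega_-=\int\beta_1P_-\beta_2\,\Delta .
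\label{split}
\end{equation}
The form $\Omega_-$ vanishes on the vectors $v_a$. On two such vectors the skew-symmetry of $\omega$ therefore gives $Y(P_++P_+^*)Y=0$, so $P_+$ is skew. The same holds for $P_-$. Thus $\Omega_+$ and $\Omega_-$ are 2-forms in $h$ and in $\bar h$ respectively.

Both $\omega$ and $\omega[C]$ are closed, so $\delta\Omega_++\delta\Omega_-=0$. On three vectors $v_{a_i}$ the second term vanishes, and we are left with $\delta\Omega_+(Ya_1,Ya_2,Ya_3)=0$. By cancellation $\delta\Omega_+=0$, and then also $\delta\Omega_-=0$. The Poincar\'e lemma for the single field $h(z,p)$ gives $\Omega_+=\delta\int A_+\delta h\,dz\,dp$ with $A_+\in\cA_+$, and similarly for $\Omega_-$. With $\sigma'=C$ this is (\ref{omega}).

\subsection{Variational formulation}

The form (\ref{omega}) comes from the Lagrangian
\begin{equation}
{\cal L}=\Big(\sigma(q)F_t+A_+\,(q_t-\xi^jF_{jt})+A_-\,(q_t-\bar\xi^kF_{\bar kt})-\mu(q)\Big)\Delta .
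\end{equation}
The forms of \cite{N} are the case $A_\pm=0$. The operator $R$ acts on $\alpha$ by $C+YP_+$ and on $\beta$ by $C-YP_-$. If $C\neq0$ both are non-zero, so $\omega$ is nondegenerate in the sense that no non-zero local operator maps into its kernel.

Some of the new forms exist globally. Suppose that a K\"ahler manifold, for instance a complex torus, carries a holomorphic 1-form $\eta\ne0$. Then
$$\Gamma=\eta_j\,g^{j\bar k}D_{\bar k}=\eta_j(z)\,\partial_{p_j}$$
is globally defined. Take $A_+=\Gamma^{2l+1}q$ and let $A_-$ be its complex conjugate. This gives a real global symplectic form with $P_+=-2\,\Gamma^{2l+1}$, for every $l\geq 0$.

\section{Local Hamiltonian operators}
\label{s-ham}

{\em For $m\ge2$ the local Hamiltonian operators of the geodesic flow are exactly the operators $J[C]$ of eq.~(\ref{JC}).} We saw in section \ref{s-char} that these are Hamiltonian. The converse takes two steps.

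\subsection{Reduction to a scalar operator}

A Hamiltonian operator of the flow has the form $J=RJ[1]$, with $R$ given by (\ref{R}). It suffices to show that $P_+=P_-=0$, and by symmetry we need only treat $P=P_+$.

Let $G$ be a local functional of $h$ with variational derivative $a$. By (\ref{pair}), $J[1]\,\delta G=v_a$, and so $J\,\delta G=v_{(C+PY)a}$. This vector leaves $\bar h$ fixed and changes $h$ by $\cJ a$, where
\begin{equation}
\cJ=Y(C+PY)=(C+YP)\,Y .
\label{cJ}
\end{equation}
Thus the functionals of $h$ are closed under the bracket of $J$, and $\cJ$ is a scalar Hamiltonian operator for the field $h(z,p)$. In particular $\cJ$ is skew, and so is $P$.

Write $\cJ'[\eta]$ for the variation of $\cJ$ when $h$ varies by $\eta$. The Jacobi identities say that the cyclic sum of $\int a_2\,\cJ'[\cJ a_1]\,a_3$ vanishes. After integration by parts they become
\begin{equation}
\cJ'[\cJ a]=\ell\,\cJ+\cJ\,\ell^*,\qquad\hbox{where}\quad \ell\,\eta=\cJ'[\eta]\,a .
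\label{jac}
\end{equation}
This holds on every background and for every function $a$.

\subsection{Jacobi identities}

Suppose that $P\neq0$. We shall contradict (\ref{jac}) by applying it to a rapidly varying solution of $\cJ\Psi=0$.

Call the largest $|I|$ occurring in (\ref{normal}) the {\em transverse order} of an operator. On a background it is the number of derivatives with respect to $w$, derivatives in $s$ not being counted. Let $k\ge0$ be the transverse order of $P$. Then $\cJ=\sum f_{I,j}W^IY^j$ with $|I|\le k$. Fix a background on which $P$ has transverse order exactly $k$.

First we estimate the left side of (\ref{jac}). For any function $\varphi$ we have $Y'[Y\varphi]=\ad_{\{h,\varphi\}}=[Y,\ad_\varphi]$. Hence
$$\cJ'[Y\varphi]=\sum f_{I,j}'[Y\varphi]\,W^IY^j+\sum f_{I,j}W^I\,[Y^j,\ad_\varphi].$$
The commutator $[\cJ,\ad_\varphi]$ consists of the second sum and the terms $[f_{I,j}W^I,\ad_\varphi]\,Y^j$, in which the first factor has order at most $k$. Consequently
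\begin{equation}
\cJ'[Y\varphi]=[\cJ,\ad_\varphi]+M,\qquad M\hbox{ of transverse order at most }k .
\label{M}
\end{equation}

Next we construct $\Psi$. For a constant covector $\lambda$ and a formal parameter $\varepsilon$, put $\Theta=\exp(\lambda\cdot w/\varepsilon)$. Then
$$P(\Theta f)=\varepsilon^{-k}\Theta\,\big(P_\lambda f+O(\varepsilon)\big),\qquad
\cJ(\Theta f)=\varepsilon^{-k}\Theta\,\big(\cJ_\lambda f+O(\varepsilon)\big).$$
Here $P_\lambda$ and $\cJ_\lambda$ are ordinary differential operators in $s$ with $w$ as a parameter. We have $\cJ_\lambda=\partial_sP_\lambda\partial_s$ if $k>0$, and there is an extra term $C\partial_s$ if $k=0$.

For generic $\lambda$ the operator $P_\lambda$ is non-zero. Since $m\ge2$, we can also require $\lambda$ to have a non-zero component along some $w^i$. There is then a linear function $c$ of the $w^i$ with
$$Yc=0,\qquad\{c,\lambda\cdot w\}=1 .$$
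Let $r$ be the order of $P_\lambda$, and pass to a polydisc on which its leading coefficient does not vanish. The operator $\cJ_\lambda$ has order $r+2$ and the same leading coefficient. Fix two points $s_0\neq s_1$ of the $s$-disc. By solving linear ordinary differential equations in succession we obtain a formal series
$$\Psi=\Theta\,(f_0+\varepsilon f_1+\cdots),\qquad \cJ\Psi=0 .$$
For $f_0$ we prescribe at $s=s_1$ the data $\partial_s^if_0=0$ for $i\le r$ and $\partial_s^{r+1}f_0=1$. This ensures that
\begin{equation}
P_\lambda\partial_sf_0\ne0\qquad\hbox{at }s=s_1 .
\label{nz}
\end{equation}

Now choose $a=\rho(s)\,c$, where $\rho$ is a polynomial such that $\rho$ vanishes to high order at $s_0$ and $\rho-1$ vanishes to high order at $s_1$. Put $\varphi=(C+PY)a$, so that $\cJ a=Y\varphi$. Apply (\ref{jac}) to $\Psi$ and use (\ref{M}). The result is
\begin{equation}
\cJ\,U=M\Psi,\qquad U=(\ell^*-\ad_\varphi)\Psi=\Theta\sum_i\varepsilon^iU_i ,
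\label{U}
\end{equation}
where the sum contains finitely many negative powers.

The coefficients of $\ell^*-\ad_\varphi$ are linear in $a$ and finitely many of its derivatives. So when the orders of vanishing in the choice of $\rho$ are large enough, two things hold. Every $U_i$ has zero Cauchy data for $\cJ_\lambda$ at $s=s_0$. At $s=s_1$, every $U_i$ may be computed with $c$ in place of $a$.

The first fact implies that {\em $U$ contains no negative power of $\varepsilon$}. Indeed, let $U_i$ be the first non-zero coefficient and suppose that $i<0$. The series $M\Psi$ has no power below $\varepsilon^{-k}$, so the coefficient of $\varepsilon^{i-k}$ in (\ref{U}) gives $\cJ_\lambda U_i=0$. As its Cauchy data vanish, $U_i=0$, contrary to its choice.

The second fact lets us compute $U$ at $s=s_1$. For $a=c$ we have $Ya=0$, and (\ref{cJ}) gives $\ell\,\eta=(C+YP)\{\eta,c\}$. Therefore
$$\ell^*=\ad_c\circ(C+PY),\qquad \varphi=Cc,\qquad \ad_\varphi=C\,\ad_c+c\,C'(q)\,Y .$$
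Since $\ad_c$ commutes with $C(q)$, at $s=s_1$ we find
$$U=\ad_c(PY\Psi)-c\,C'\,Y\Psi=\varepsilon^{-k-1}\,\Theta\,\big(P_\lambda\partial_sf_0+O(\varepsilon)\big).$$
By (\ref{nz}) this contains the negative power $\varepsilon^{-k-1}$, which is a contradiction. Hence $P=0$ and $J=J[C]$.

\subsection{Compatibility and Hamilton's equations}

Three consequences follow for $m\ge2$. First, any two local Hamiltonian operators of the flow are compatible, because $J[C]$ is linear in $C$. Second, a symplectic form (\ref{split}) with $P_+\neq 0$ or $P_-\ne0$ has no local inverse, since that inverse would be some $J[C]$.

Third, the only possible Hamiltonians of the flow are the functionals $\int\mu(q)\Delta$. The recursion operator formed from two local Hamiltonian operators is multiplication by a function of $q$, so the Lenard-Magri chain through ${\bf X}$ stays within this family. No pair of local Hamiltonian operators generates from it the other conservation laws (\ref{cons}).

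\section{One complex dimension}
\label{s-one}

{\em For $m=1$ the geodesic flow has local Hamiltonian operators of arbitrarily high order.}

Let $J=RJ[1]$, with $R$ as in (\ref{R}) and $P_\pm$ skew. Then $J$ is skew. We claim that it is Hamiltonian whenever the scalar operator (\ref{cJ}) and its barred counterpart are. Functionals of $h$ commute with functionals of $\bar h$, so the Jacobi identities hold for any three functionals of these two kinds. The corresponding trilinear form therefore vanishes on all covectors
$$\int(a\alpha+b\beta)\,\Delta=\int\big((a+b)\,\alpha+(Yb)\,\psi\big)\,\Delta .$$
By cancellation it vanishes identically.

Now let $m=1$ and $q_zq_{\bar z}\ne0$. Solve $q=h(z,p)$ for $p=\pi(z,q)$, and take $\pi$ as the field, with $z,q$ as independent variables. Then
$$\delta\pi=-\frac{\delta h}{h_p},\qquad dz\,dp=\frac{dz\,dq}{h_p},\qquad Y=-h_p\,\partial_z ,$$
where $\partial_z$ is now taken at fixed $q$. The operator (\ref{cJ}) becomes $-C\partial_z+\partial_zP_+h_p\,\partial_z$. Choose
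$$P_+=T\circ h_p^{-1},$$
where $T$ is any field-independent operator in $z,q$ that is skew for $dz\,dq$, for example $\partial_q^{\,2l+1}$. Then $P_+$ is skew for $dz\,dp$. The operator for $\pi$ is $-C\partial_z+\partial_zT\partial_z$, which is skew and field-independent, hence Hamiltonian. Choose $P_-$ to be the conjugate of $P_+$, and take $C=1$. Then $R{\bf X}={\bf X}$, and the flow takes the form ${\bf X}=J\,\delta\int\frac12q^2\Delta$.

\section{RHMA in arbitrary dimension}
\label{s-real}

For eq.~(\ref{rhma}) put $q=u_t$ and $p_i=u_i$. Regard $\hat u=u-p_ix^i$ and $\hat q=q$ as functions of $(t,p)$. This Legendre transform is invertible on jets, with $x=-\hat u_p$. It preserves locality, since $\delta\hat u=\delta u$ and $\delta\hat q=\delta q-\hat q_{p_i}D_i\delta u$. As is well known (see \cite{RZ}), it turns RHMA$_n$ into
$$\hat u_t=\hat q,\qquad \hat q_t=0 .$$
Near a jet with $q\ne0$ we use the jet coordinates
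$$\tau=\hat u/\hat q,\qquad p,\qquad \partial_p^I\hat q,\qquad r_I=\partial_p^I\hat u-\tau\,\partial_p^I\hat q\quad(I\neq0).$$
In them the flow is ${\bf X}=\partial/\partial\tau$.

{\em Near such a jet the local symplectic forms of RHMA$_n$ are exactly $\omega=\delta\theta$ with
\begin{equation}
\theta=\int\big(A\,(\delta\hat u-\tau\,\delta\hat q)+B\,\delta\hat q\big)\,dp ,
\label{thetareal}
\end{equation}
where $A$ and $B$ are arbitrary functions of $p$ and finitely many of the $\partial_p^I\hat q$ and $r_I$. The Hamiltonian is $\int A\,\hat q\,dp$.}

To prove this, note that every local 1-form can be written as (\ref{thetareal}) with $A,B$ possibly depending on $\tau$. Both $\delta\hat u-\tau\delta\hat q$ and $\delta\hat q$ are invariant, so $\theta$ is invariant exactly when $A$ and $B$ are independent of $\tau$. In that case $\delta\theta$ is invariant, and Cartan's formula gives $\delta\theta(\cdot,{\bf X})=\delta\int A\hat q\,dp$.

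Conversely, let $\omega=\delta\theta$ be invariant. The Lie derivative of $\theta$ is closed, so it equals $\delta\int f\,dp$ for a local function $f$. Integrating in $\tau$ we can write $f={\bf X}g$ with $g$ local. Then $\theta-\delta\int g\,dp$ is an invariant primitive of $\omega$, as required.

Among these forms are
$$\omega=\delta\int\frac{\delta{\cal K}}{\delta\hat q}\,\delta\hat u\,dp,\qquad H=\int\hat q\,\frac{\delta{\cal K}}{\delta\hat q}\,dp-{\cal K},$$
for any local functional ${\cal K}$ of $\hat q$. Let $L$ be the linearization of $\delta{\cal K}/\delta\hat q$, and suppose that $L\neq0$. The inverse of $\omega$ is formally
$$\begin{pmatrix}0&L^{-1}\\-L^{-1}&0\end{pmatrix}.$$
A density $\kappa(p,\hat q)$ with $\kappa_{\hat q\hat q}\neq0$ makes $L$ a function. This gives local Hamiltonian operators that depend on an arbitrary function of $q,u_1,\dots,u_{n-1}$. A density $\kappa(p,\hat q_p)$ that is nonlinear in $\hat q_p$ makes $L$ a second order operator, and gives nonlocal Hamiltonian operators in every dimension. For $n=2$ we have $\hat q_p=q_x/p_x$, and these are the two families of \cite{N}.

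The rigidity of section \ref{s-ham} has no real counterpart. For any skew field-independent operator $T$ in $p$, the matrix $\left(\begin{smallmatrix}T&1\\-1&0\end{smallmatrix}\right)$ is Hamiltonian and gives the flow with $H=\int\frac12\hat q^{\,2}dp$.

\section{Conclusion}

In complex dimension at least two we have determined all local recursion operators, symplectic forms and Hamiltonian operators of the geodesic flow. The symplectic forms go well beyond those of \cite{N}, while the Hamiltonian operators found there are the only local ones. The rigidity comes from the non-zero Poisson bracket between first integrals of $Y$. This bracket vanishes for $m=1$, and in that case, as for the real equation, there are local Hamiltonian operators of arbitrarily high order. For the real equation we have also determined all local symplectic forms.

These results concern analytic, time-independent structures near the jets specified above. We have not classified nonlocal operators, nor the local Hamiltonian operators for $m=1$ and for RHMA$_n$.

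\begin{thebibliography}{99}
\bibitem{N} Y. Nutku, Hamiltonian structure of real Monge-Amp\`ere equations, J. Phys. A {\bf 29} (1996) 3257; arXiv:solv-int/9812023.
\bibitem{Ma} T. Mabuchi, Some symplectic geometry on compact K\"ahler manifolds I, Osaka J. Math. {\bf 24} (1987) 227.
\bibitem{Se} S. Semmes, Complex Monge-Amp\`ere and symplectic manifolds, Amer. J. Math. {\bf 114} (1992) 495.
\bibitem{Do} S. K. Donaldson, Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics, Amer. Math. Soc. Transl. Ser. 2 {\bf 196} (1999) 13.
\bibitem{NS} Y. Nutku and \"O. Sar{\i}o\u{g}lu, An integrable family of Monge-Amp\`ere equations and their multi-Hamiltonian structure, Phys. Lett. A {\bf 173} (1993) 270.
\bibitem{Mo} O. I. Mokhov, Symplectic and Poisson geometry on loop spaces of manifolds and nonlinear equations, arXiv:hep-th/9503076.
\bibitem{NSKY} Y. Nutku, M. B. Sheftel, J. Kalayci and D. Yaz{\i}c{\i}, Self-dual gravity is completely integrable, arXiv:0802.2203.
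\bibitem{Le} L. Lempert, The principle of least action in the space of K\"ahler potentials, arXiv:2009.09949.
\bibitem{DKW} A. De Sole, V. G. Kac and M. Wakimoto, On classification of Poisson vertex algebras, arXiv:1004.5387.
\bibitem{BK} E. Bedford and M. Kalka, Foliations and complex Monge-Amp\`ere equations, Comm. Pure Appl. Math. {\bf 30} (1977) 543.
\bibitem{FL} D. B. Fairlie and A. N. Leznov, The general solution of the complex Monge-Amp\`ere equation in a space of arbitrary dimension, arXiv:solv-int/9909014.
\bibitem{RZ} Y. A. Rubinstein and S. Zelditch, The Cauchy problem for the homogeneous Monge-Amp\`ere equation, III. Lifespan, arXiv:1205.4793.
\bibitem{ZS} A. V. Zhiber and V. V. Sokolov, Exactly integrable hyperbolic equations of Liouville type, Russian Math. Surveys {\bf 56} (2001) 61.
\bibitem{KL} A. V. Kiselev and J. W. van de Leur, Symmetry algebras of Lagrangian Liouville-type systems, arXiv:0902.3624.
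\bibitem{Ol} P. J. Olver, {\em Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.
\end{thebibliography}
\end{document}
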